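\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}
\title{Metastability of the one-dimensional Cahn--Hilliard equation\\ independent of the system size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $N$ transition layers at mutual distance at least $\ell$ are metastable for the Cahn--Hilliard equation on a torus of any length and on the line, with constants that do not depend on the length. The initial data have bounded energy, and their distance $M_0$ to a step function is measured by the largest excess mass in an interval. If the energy does not suffice for two more layers, $M_0$ may be a fixed fraction of $\ell$. For larger energy we require an order-one $\dot H^{-1}$ distance. We show that (1) the layers move by $O(M_0)$ up to a time $\ell\exp(\kappa\ell-O(M_0))$, where $\kappa$ is the sharp constant, (2) the solution approaches the slow manifold at the rate $M_0t^{-1/2}$ in $L^\infty$, and (3) for order-one $M_0$ the timescale $\ell\exp(\kappa\ell)$ is optimal, including the prefactor.
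\end{abstract}

\section{Introduction}
A gradient flow is called metastable when it relaxes quickly to states that are not in equilibrium and then stays near them for a very long time. A standard example is the Cahn--Hilliard equation
\begin{equation}\label{ch}
u_t=\bigl(G'(u)-u_{xx}\bigr)_{xx},\qquad x\in\Omega,\ t>0,
\end{equation}
in one space dimension, where $G$ is a double-well potential. It is the $\dot H^{-1}$ gradient flow of the energy $E$, and $\dot E=-D$, where
\[
E(u):=\int\tfrac12u_x^2+G(u),\qquad D(u):=\int\bigl((G'(u)-u_{xx})_x\bigr)^2 .
\]
The long-lived states consist of plateaus $u\approx\pm1$ joined by transition layers. They form the slow manifold, and their lifetime is exponential in the least distance $\ell$ between layers.

Scholtes and Westdickenberg \cite[theorem 1.5]{SW} proved this for data at order-one distance from the slow manifold, in energy and in $\dot H^{-1}$, on a torus whose length $\Lambda$ is comparable to $\ell$. They named two limitations \cite[remark 1.8]{SW}. First, it should be enough that $\ell$ is large, whatever the size of $\Lambda$. Second, the $\dot H^{-1}$ distance should be allowed to grow with $\ell$, as it does when two layers collide. We remove the first limitation for the whole class of data in \cite{SW}. We remove both when the energy lies below that of $N+2$ layers, which is the situation created by a collision.

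On a very large domain the energy gap need not become small during the lifetime of the layers, so an argument based on its decay is not available. Instead we localize the estimates at time $t$ to the diffusive length $t^{1/2}$. We find that on each dyadic time interval after $t=\ell^2$, a plateau of length $\ell$ is displaced by at most $1/\ell$ times the size of the perturbation. An exponentially long time contains only $O(\ell)$ dyadic intervals, so these displacements can be summed. For large energy, a separate argument shows that additional layers disappear within a bounded time.

\subsection{Setting and main result}
Let $\Omega$ be the torus of length $\Lambda$ or the line, in which case we put $\Lambda=\infty$. We assume that $G$ is smooth and even, that $G(\pm1)=0$ and $G>0$ elsewhere, that $G'\le0$ on $[0,1]$, that $\liminf_{s\to\infty}G(s)>0$, and that
\[
\kappa:=\sqrt{G''(1)}>0 .
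\]
The kink $v_\infty$ is the increasing solution of $v''=G'(v)$ with $v_\infty(0)=0$ and limits $\pm1$. Its energy is $e_*$. Solutions of \eqref{ch} are smooth, in the sense that $u_{0x}\in H^m$ and $u-u_0\in C^1([0,\infty);H^m)$ for all $m$. No estimate depends on these norms.

Let $\chi:\Omega\to\{\pm1\}$ have $N\ge1$ jumps $\bar c=(\bar c_1,\dots,\bar c_N)$ at mutual distance at least $\ell$. On the torus we assume $\int(u_0-\chi)=0$. We use the norm
\[
\|g\|_*:=\sup\Bigl\{\Bigl|\int_Ig\Bigr|:\ I\text{ a bounded interval}\Bigr\}
\]
and set
\[
M_0:=1+\|u_0-\chi\|_*,\qquad V_0:=1+\|u_0-\chi\|_{L^1},\qquad H_0:=1+\|u_0-\chi\|_{\dot H^{-1}}^2 .
\]
The first distance is the weakest: $M_0\le V_0$, and $M_0^3\lesssim H_0$ for bounded energy. We allow $V_0=H_0=\infty$.

If $u$ has finitely many simple zeros $c=(c_i)$, we call the components of $\{u\ne0\}$ \emph{cells}. The intervals on which $\chi$ is constant are \emph{reference cells}. As in \cite{OR,SW}, the point of the slow manifold associated to $u$ is the function $v$ that has the zeros and the sign of $u$ and minimizes the energy on each cell. We write $\E:=E(u)-E(v)$ and $|c-\bar c|:=\max_i|c_i-\bar c_i|$.

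\begin{theorem}\label{t:main}
Given $C_E,C_H,\epsilon>0$, there are constants $C_0$, $C_1\ge2C_0$, and $t_*$, depending only on these numbers and on $G$, such that the following holds for every $\Lambda\in(0,\infty]$. Suppose that
\[
E(u_0)\le C_E,\qquad \ell\ge C_1M_0,
\]
and that at least one of the conditions
\[
\text{\rm(a)}\quad E(u_0)\le(N+2)e_*-\epsilon,\qquad\qquad\text{\rm(b)}\quad H_0\le C_H
\]
is satisfied. Put $\ell_*:=\ell-C_0M_0$ and
\begin{equation}\label{ad}
\alpha:=\exp(-\kappa\ell_*),\qquad \delta:=\alpha/\ell_* .
\end{equation}
Then $\|u(t)-\chi\|_*\lesssim M_0$ on $[0,\delta^{-1}]$. On $[t_*,\delta^{-1}]$ the solution has exactly $N$ zeros, they are simple, $|c-\bar c|\lesssim M_0$, and $\E\sim\|u-v\|_{H^1}^2$. Moreover, for $t_*\le s\le t\le\delta^{-1}$:
\begin{enumerate}
\item[(i)] The solution relaxes algebraically:
\begin{align}
\|u(t)-v(t)\|_\infty&\lesssim M_0t^{-1/2},\label{m1}\\
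\E(t)+tD(t)&\lesssim\min\bigl\{V_0^2t^{-1/2},\ H_0t^{-1}+\delta^{1/2}\bigr\},\label{m2}\\
\|u(t)-\chi\|_{\dot H^{-1}}^2&\lesssim H_0+M_0\alpha t.\label{m3}
\end{align}
\item[(ii)] If $\Lambda<\infty$, it also relaxes exponentially:
\[
D(t)+\Lambda^{-2}\E(t)\lesssim D(s)\exp\Bigl(-\frac{t-s}{C\Lambda^2}\Bigr)+\ell\delta^2 .
\]
\item[(iii)] If $\Lambda<\infty$, there is $s_2\lesssim\ell\Lambda^2$ such that for $s\ge s_2$ we have $D(s)+\Lambda^{-2}\E(s)\lesssim\ell\delta^2$ and
\[
|c(t)-c(s)|\lesssim\delta(t-s+\ell^2),\qquad \|u(t)-u(s)\|_{\dot H^{-1}}\lesssim\ell^{1/2}\delta(t-s).
\]
\end{enumerate}
The implicit constants depend only on $G,C_E,C_H$, and $\epsilon$.
\end{theorem}

\begin{remark}
The data of \cite{SW} satisfy (b). Indeed, let $\bar v$ be a point of the slow manifold. Move each jump of $\operatorname{sgn}\bar v$ by $O(1)$ so that the resulting $\chi$ has the same integral as $\bar v$ between consecutive midpoints of cells. The exponential tails of $\bar v$ give $\|\bar v-\chi\|_{\dot H^{-1}}\lesssim1$. For $\Lambda\sim\ell$, items (i)--(iii) are then the three phases of \cite{SW}, with the timescales $\Lambda^2$ and $\Lambda^3$. The small parameter there is of the order of our $\ell^{1/2}\delta$. We do not track the dependence on small data or the decay of $|c-\bar c|$, which \cite{SW} also provides.
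\end{remark}

\begin{remark}
Case (a) admits $V_0\le\ell/C$ and also $H_0\le\ell^3/C$. The condition $\ell\ge C_1M_0$ is optimal up to the constant: on the line with two jumps at distance $\ell$, the stationary solution $u\equiv-1$ has $M_0=2\ell+1$ and no zeros. For $N=1$ on the line, $\ell$ is arbitrary, so (i) holds for all $t\ge t_*$ with $\alpha=\delta=0$. We do not know whether the bound on $\|u-\chi\|_*$ survives when neither (a) nor (b) holds.
\end{remark}

The timescale cannot be improved in general.

\begin{corollary}\label{c:exit}
In theorem \ref{t:main}, suppose that $N\ge4$ and $\Lambda\le C_2\ell$, that one reference cell has length $\ell$, and that the others have length at least $2\ell$. Let $M\ge CM_0$ with $C$ sufficiently large, and let $\ell$ be large in terms of $M$ and $C_2$. Then
\[
T_M:=\inf\{t:\|u(t)-\chi\|_*\ge M\}\sim\ell\exp(\kappa\ell),
\]
with constants that depend also on $M$ and $C_2$.
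\end{corollary}

\begin{notation}
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. In the lemmas $C$ depends only on $G$ and $C_E$. Integrals are over $\Omega$ unless specified, and $\|\cdot\|$ is the $L^2$ norm.
\end{notation}

\subsection{Previous results in the literature}
For the Allen--Cahn equation, slow motion was established in \cite{CP,FH}, and poorly prepared data were treated in \cite{C,OR}. For \eqref{ch} on a bounded interval and data close to the slow manifold, see \cite{ABF,BH,G} and the work of Bates and Xun \cite{BX}, who derive equations of motion for the layers. Corollary \ref{c:exit} confirms, for poorly prepared data, the timescale that these equations predict.

The closest results besides \cite{SW} all assume the energy condition (a). For one kink on the line, Otto and Westdickenberg \cite{OW} obtain $\E\lesssim t^{-1}$ for finite $H_0$, and Otto, Scholtes, and Westdickenberg \cite{OSW} obtain $\E\lesssim t^{-1/2}$ for finite $V_0$. The latter paper gives the rates $t^{-3/8}$ in $L^\infty$ and $t^{-1}$ for $D$ and notes that they do not seem optimal. For $N=1$, theorem \ref{t:main} improves these rates to $t^{-1/2}$ and $t^{-3/2}$, and it gives the energy decay of \cite{OW} without (a).

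Biesenbach, Schubert, and Westdickenberg \cite{BSW} treat $N=2$ and order-one $V_0$. They prove convergence to equilibrium on a torus with $\Lambda\sim\ell$, and on the line they control the layers up to times of order $\ell^2$. Theorem \ref{t:main} extends the latter to exponentially long times, to any $N$, and to $V_0$ proportional to $\ell$. Recently, Kwon and Shim \cite{KS} proved orbital stability of one kink under small $L^2$ perturbations. In that class the position of the kink is not controlled.

Several of our tools come from these works. The interplay of distance, energy, and dissipation is taken from \cite{OW}, as is the idea of differentiating $D$ and splitting off the translation modes (see also \cite{SW}). Both papers use the discrepancy $\frac12u_x^2-G(u)$. The integrated equation appears in \cite{ABF,BX}. The picture of diffusion between layers that act as sinks goes back to Pego \cite{P}. Slowly varying weights are a standard device on large domains, and section \ref{S:entry} uses an argument of \L ojasiewicz--Simon type \cite{S}.

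\section{Method and proof of main result}
We first state the tools and then combine them in subsection \ref{ss:main}. The tools are proved in sections \ref{S:aux} and \ref{S:entry}. Set
\[
\mu:=G'(u)-u_{xx},\qquad J:=\mu_x,\qquad \sigma:=\operatorname{sgn}u,\qquad f:=u-\sigma,
\]
so that $D=\|J\|^2$. Define $F$ by
\[
F_x=u-\chi,\qquad F_t=J .
\]
If $H_0<\infty$, we fix the constant so that $\|F\|=\|u-\chi\|_{\dot H^{-1}}$. Otherwise we let $F(0)$ vanish at some point. In both cases $\|F(0)\|_\infty\le M_0$, and $\|u-\chi\|_*\le2\|F\|_\infty$. We will often use that
\begin{equation}\label{gap}
F\text{ is monotone with }|F_x|\ge1\text{ on every interval on which }\chi\text{ is constant and }\sigma\ne\chi .
\end{equation}

\begin{lemma}\label{l:basic}
Let $E(u_0)\le C_E$ and let $\Lambda$ be large. Then $\|u\|_\infty+\|f\|\lesssim1$, $M_0^3\lesssim H_0$, and
\begin{gather}
\|F(t)-F(0)\|_\infty^3\lesssim\|F(t)-F(0)\|^2\le C_Et,\label{short}\\
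\|\mu\|^2\lesssim1+D^{1/2},\qquad \|\mu\|_\infty^2\le\Lambda^{-1}\|\mu\|^2+2\|\mu\|D^{1/2}.\label{musup}
\end{gather}
If $\|F\|_\infty\le w\le\ell/10$, then $u$ has a zero within distance $2w$ of each jump. If in addition the zeros are simple and all cells are longer than $4w$, then there are exactly $N$ zeros.
\end{lemma}

\subsection{States with small dissipation}
We call $u$ \emph{quiet} if it has a zero, $E(u)\le C_E$, $D\le\gamma$, and $\Lambda\ge1/\gamma$. Here $\gamma=\gamma(G,C_E)>0$ is small. The lemmas below remain true, with the same constants, when $\gamma$ is decreased. Let $d(x)$ be the distance from $x$ to the zeros of $u$, and put
\[
k:=\tfrac34\kappa,\qquad Kg(x):=\int_\R e^{-k|y|}g(x-y)\,\mathrm{d}y,\qquad
\rho(x):=\begin{cases}d(x)&\text{if }\sigma(x)=\chi(x),\\0&\text{otherwise.}\end{cases}
\]
Functions on the torus are extended periodically.

\begin{lemma}[Structure]\label{l:struct}
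For every $\theta>0$ there is $\gamma_\theta>0$ with the following property. If $u$ has a zero, $E(u)\le C_E$, and $D,\Lambda^{-1}\le\gamma_\theta$, then the zeros are simple, the cells are longer than $1/\theta$, the number $n$ of zeros satisfies $ne_*\le E(u)+\theta$, and
\[
|u-\sigma v_\infty(d)|+\bigl||u_x|-v_\infty'(d)\bigr|\le\theta .
\]
In particular $n\lesssim1$. Every quiet $u$ satisfies the pointwise bounds
\begin{gather}
|f|+|u_x|\lesssim e^{-\kappa d}+K|\mu|,\label{tail}\\
(u-\chi)\mu\ge\tfrac1C\mu^2-C(K|J|)^2-Ce^{-k\rho}(\chi\mu)_+ .\label{bulk}
\end{gather}
\end{lemma}

Let $\ell_{\min},\ell_{\max}\in(0,\infty]$ be the least and the greatest length of a cell.

\begin{lemma}[Energy gap]\label{l:gap}
Every quiet $u$ satisfies
\[
\|u-v\|_{H^1}^2\sim\E\lesssim\|\mu\|^2,\qquad\|u-v\|_\infty\lesssim\|\mu\|_\infty,\qquad|E(v)-ne_*|\lesssim e^{-\kappa\ell_{\min}} .
\]
\end{lemma}

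The next lemma says that $\mu$ nearly vanishes at the layers. Here and in lemma \ref{l:weight}, $\ell_*\le\ell_{\min}$ is any sufficiently large finite number, $\alpha$ and $\delta$ are given by \eqref{ad}, and
\[
\nu:=\alpha+D^{1/2}.
\]

\begin{lemma}[Chemical potential at a layer]\label{l:layer}
Let $u$ be quiet and let $c_i$ be a zero. Define $r_i\le\ell_*/2$ by $e^{-2\kappa r_i}=\max\{\alpha,K|J|(c_i)\}$. Then
\begin{gather}
|\mu(c_i)|\lesssim\alpha+K|J|(c_i)\lesssim\nu,\label{dir}\\
|f|+|u_x|+|u_{xx}|\lesssim e^{-\kappa|x-c_i|}\qquad\text{for }|x-c_i|\le r_i.\label{core}
\end{gather}
Moreover, with $\eta:=D^{1/2}+\|\mu\|_\infty^2$,
\begin{gather}
\sigma|_I\,\mu(c_i)\le C\bigl(e^{-\kappa|I|}+\eta\bigr)\qquad\text{if $c_i$ is an endpoint of the cell $I$},\label{sign}\\
e^{-\kappa\ell_{\min}}\lesssim e^{-\kappa\ell_{\max}}+\max_i|\mu(c_i)|+\eta.\label{chain}
\end{gather}
\end{lemma}

\subsection{Weighted dissipation estimate}
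A \emph{weight of scale $R$} is a smooth function $\omega:\Omega\to(0,1]$ with $|\omega_x|+|\omega_{xx}|\le2\omega/R$. The constant $1$ is a weight of scale $\infty$. For $1\le R<\infty$, the weight \emph{centered at $x_0$} is $1/\cosh((x-x_0)/R)$. On the torus we sum its periodic translates and divide by the maximum. It satisfies
\[
\int\omega^2\lesssim R,\qquad\omega(x)\gtrsim1\quad\text{for }|x-x_0|\le R .
\]

\begin{lemma}\label{l:weight}
There is $L_0\lesssim1$ with the following property. Let the solution be quiet with $\ell_{\min}\ge\ell_*\ge L_0$ on a time interval. Let $\omega$ be a fixed weight of scale $R\in[L_0,\infty]$, and put $X:=\|\omega J\|^2$ and $Z:=\|\omega\mu\|^2$. There are continuous functions $Y,\beta\ge0$ of time such that
\begin{align}
\dot X+\tfrac1CY&\lesssim R^{-2}X+(\nu+R^{-2})\beta^2,\label{w1}\\
\|\omega J\|_\infty\lesssim\beta&\lesssim(X/L)^{1/2}+(LY)^{1/2}+\delta\qquad\text{for finite }L\in[L_0,R],\label{w2}\\
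X&\lesssim(ZY)^{1/2}+R^{-2}Z+Y+\alpha^2 .\label{w3}
\end{align}
If $x$ lies in a bounded cell $I$ with $|I|\le2R$ and $d(x)\ge\ell_*/2$, then
\begin{equation}\label{w4}
|\omega J(x)|\lesssim\delta+\beta/\ell_*+|I|^{1/2}\bigl(Y^{1/2}+X^{1/2}/R\bigr).
\end{equation}
For $\omega\equiv1$ we also have $|\dot c_i|\lesssim\beta$ and, on the torus, $D\lesssim\Lambda^2Y+\alpha\delta$.
\end{lemma}

The factor $1/\ell_*$ in \eqref{w4} is what allows us to reach exponentially long times.

\subsection{Preprocessing: removal of extra layers}
Conditions (a) and (b) enter only through the following statement.

\begin{proposition}\label{p:entry}
For every $\gamma_1\in(0,\gamma]$ there is $T_0=T_0(G,C_E,C_H,\epsilon,\gamma_1)$ with the following property. Under the hypotheses of theorem \ref{t:main}, with $C_1$ large in terms of the same quantities, there is $t_0\le T_0$ such that $D(t_0)\le\gamma_1$ and $u(t_0)$ has exactly $N$ zeros.
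\end{proposition}

\subsection{Proof of theorem \ref{t:main} and corollary \ref{c:exit}}\label{ss:main}
\begin{proof}[Proof of theorem \ref{t:main}]
We choose $\gamma_1$ in step 1, a time $t_1\ge2T_0$ in step 3, $C_0$ in step 5, and $C_1$ last. We put $t_*:=2t_1$ and
\[
\Delta:=\tfrac12C_0M_0,\qquad B:=M_0+\Delta^{3/4}.
\]
Taking $C_1$ large makes $\ell$ large and ensures $\Delta\le\ell/10$. The implicit constants in steps 0--5 do not depend on $C_0$.

\step{Step 0: Setup.}
Let $t_0$ be as in proposition \ref{p:entry}. By \eqref{short},
\begin{equation}\label{init}
\|F\|_\infty\lesssim M_0\qquad\text{on }[0,t_*].
\end{equation}
Lemma \ref{l:basic} and \eqref{gap} show that $|c(t_0)-\bar c|\lesssim M_0$, and that $\sigma=\chi$ at time $t_0$ except between $c_i$ and $\bar c_i$. Let $T\le\delta^{-1}$ be maximal such that
\begin{equation}\label{buckle}
D\le\gamma\quad\text{and}\quad|c-\bar c|\le\Delta\qquad\text{on }[t_0,T].
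\end{equation}
On this interval $u$ is quiet. Its zeros remain simple, so their number and the sign pattern persist, and $\ell_{\min}\ge\ell-2\Delta=\ell_*$. We will improve both inequalities in \eqref{buckle} by a factor of two, which gives $T=\delta^{-1}$. All times below lie in $[t_0,T]$. We use freely that $\delta t\le1$ and $\alpha^2\le\delta^{3/2}$.

\step{Step 1: The dissipation.}
Take $\omega\equiv1$ in \eqref{w1} and $L=\theta/\nu$ in \eqref{w2}, with $\theta$ a small constant. For small $\gamma$ and large $\ell$ we have $L\ge L_0$, and we obtain $\dot D+Y/C\lesssim\nu^2D+\nu\delta^2$. Since $\nu^2\lesssim D+\delta$ and $D^{1/2}\delta^2\le\delta D+\delta^3$, the function $\tilde D:=D+\alpha\delta$ satisfies
\begin{equation}\label{Dode}
\ddt\tilde D+\tfrac1CY\lesssim(D+\delta)\tilde D .
\end{equation}
The time integral of $D+\delta$ is at most $C_E+1$. Hence
\begin{equation}\label{Dmon}
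\tilde D(t)+\int_s^tY\lesssim\tilde D(s)\qquad\text{for }s\le t,
\end{equation}
with a constant that depends only on $G$ and $C_E$. We fix $\gamma_1$ so that this gives $D\le\gamma/2$ on $[t_0,T]$. Averaging \eqref{Dmon} over $s\in[t/2,t]$ yields
\begin{equation}\label{nu}
D(t)\lesssim t^{-1},\qquad\nu(t)\lesssim t^{-1/2}\qquad\text{for }t\ge2T_0 .
\end{equation}

\step{Step 2: The local $\dot H^{-1}$ distance.}
By \eqref{bulk}, every weight satisfies
\begin{equation}\label{Zlow}
\int\omega^2F_x\mu\ge\tfrac1CZ-C\mathcal R,\qquad\mathcal R:=D+\int e^{-k\rho}|\mu| .
\end{equation}
The set $\{\sigma\ne\chi\}$ lies within distance $\Delta$ of the zeros. We use \eqref{dir} and bound $|\mu(x)-\mu(c_i)|$ either by $(|x-c_i|D)^{1/2}$ or by $|x-c_i|\|J\|_\infty$. For $t\ge t_1$ this gives
\begin{equation}\label{rem}
\mathcal R\lesssim\Delta^{3/2}\nu\lesssim B^2t^{-1/2},\qquad\mathcal R\lesssim D+\Delta\alpha+\Delta^2\|J\|_\infty .
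\end{equation}
For a centered weight of scale $R$ it follows that
\[
\frac12\ddt\|\omega F\|^2=-\int\omega^2F_x\mu-2\int\omega\omega_xF\mu\le-\tfrac1CZ+CR^{-2}\|\omega F\|^2+CB^2t^{-1/2}.
\]
Gronwall's inequality and \eqref{init} give
\begin{equation}\label{level1}
\|\omega F(t)\|^2+\int_{t_1}^tZ\lesssim B^2R\qquad\text{for }t_1\le t\le R^2 .
\end{equation}

\step{Step 3: The local dissipation.}
Let $\omega$ be any weight of scale $R$, and let $t_1\le t\le R^2$. Combine \eqref{w1}, \eqref{nu}, and \eqref{w2} with $L=\theta t^{1/2}$, which is admissible for small $\theta$ and large $t_1$. We find $\dot X+Y/C\lesssim X/t+t^{-1/2}\delta^2$. By \eqref{w3},
\[
\ddt(t^2X)+\tfrac1Ct^2Y\lesssim tX+t^{3/2}\delta^2\lesssim t(ZY)^{1/2}+Z+tY+t\delta^{3/2}.
\]
We fix $t_1$ so large that $tY$ can be absorbed, apply Young's inequality, and integrate:
\begin{equation}\label{level2}
t^2X(t)+\int_{t_1}^ts^2Y(s)\,\mathrm{d}s\lesssim1+\int_{t_1}^tZ+t^2\delta^{3/2}.
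\end{equation}
For a centered weight, \eqref{level1} bounds the right-hand side by $CB^2R$. In particular, the centered weights of scale $R=\tau^{1/2}$ satisfy
\begin{equation}\label{block}
\sup_{[\tau/2,\tau]}X+\int_{\tau/2}^\tau Y\lesssim B^2\tau^{-3/2}\qquad\text{for }\tau\ge t_* .
\end{equation}

\step{Step 4: The chemical potential.}
We claim that
\begin{equation}\label{mudecay}
\|\mu(t)\|_\infty\lesssim Bt^{-1/2}\qquad\text{for }t\ge t_* .
\end{equation}
Fix $x_0$ and use the weight of scale $R=t^{1/2}$ centered there. By \eqref{block}, $|\mu(x)-\mu(x_0)|\lesssim(RX)^{1/2}\lesssim B/R$ for $|x-x_0|\le R$. If this window contains a zero, the claim follows from \eqref{dir} and \eqref{nu}. Otherwise $\Lambda\ge2R$. Integrating by parts in \eqref{Zlow} gives
\[
Z\lesssim\|\omega F\|\bigl(X^{1/2}+Z^{1/2}/R\bigr)+\mathcal R,
\]
so $Z\lesssim B^2/R$ by \eqref{rem}, \eqref{level1}, and \eqref{block}. Thus $|\mu|\lesssim B/R$ somewhere in the window, and the claim follows again.

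\step{Step 5: The layers.}
Let $t\ge t_*$ and $R=t^{1/2}$. Let $\bar I$ be a reference cell and $I$ the corresponding cell, so that $|I\cap\bar I|\ge|\bar I|/2$ and $|I|\le2|\bar I|$. On $I\cap\bar I$ we have $F_x=f$. By \eqref{tail} and \eqref{mudecay}, $F$ oscillates by at most $CB$ on each subinterval of length at most $R$. We claim that
\begin{equation}\label{Fcell}
|F(t)|\lesssim B\qquad\text{on }I\cap\bar I .
\end{equation}
If $|\bar I|\ge R$, each point lies in a subinterval of length $R/2$. The mean of $F^2$ over it is at most $CB^2$ by \eqref{level1}, and \eqref{Fcell} follows.

If $|\bar I|<R$, it suffices to bound $F$ at the midpoint $\bar x$ of $\bar I$, where $d(\bar x)\ge\ell_*/2$. At time $|\bar I|^2$ the bound holds by the first case. Cover $[|\bar I|^2,t]$ by the intervals $[\tau/2,\tau]$ with $\tau=2^{-m}t\ge|\bar I|^2$, $m\ge0$. On each of them use the weight of scale $\tau^{1/2}$ centered at $\bar x$. From \eqref{w2} with $L=\tau^{1/2}$ and \eqref{block} we get $\int_{\tau/2}^\tau\beta\lesssim B$. Therefore \eqref{w4} and \eqref{block} give
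\[
\int_{\tau/2}^\tau|J(s,\bar x)|\,\mathrm{d}s\lesssim\delta\tau+\frac B{\ell_*}+B\,\frac{|\bar I|^{1/2}}{\tau^{1/4}} .
\]
The first and the last term sum geometrically, and the number of intervals is at most $C\log(1/\delta)\lesssim\ell_*$. Since $F_t=J$, this proves \eqref{Fcell}.

In particular $|F|\lesssim B$ at both $c_i$ and $\bar c_i$. With \eqref{gap}, and with \eqref{init} for $t\le t_*$, we conclude that
\[
\|F\|_\infty+|c-\bar c|\le C\bigl(M_0+\Delta^{3/4}\bigr)\qquad\text{on }[t_0,T].
\]
We fix $C_0$ so that the right-hand side is at most $\Delta/2$. Hence $T=\delta^{-1}$, and from now on $B\sim\Delta\sim M_0$. Together with lemma \ref{l:gap} and \eqref{mudecay}, this proves \eqref{m1} and the assertions that precede (i).

\step{Step 6: Algebraic rates.}
From now on $\omega\equiv1$. Let $P(t):=1+\int_{t_1}^t\|\mu\|^2$, so that $P(t)\lesssim t$ by \eqref{musup}. Since $E$ decreases, lemma \ref{l:gap} gives $\E(t)\lesssim\|\mu(s)\|^2+\alpha$ for $s\le t$. We average over $s\in[t/2,t]$ and use \eqref{level2} to obtain
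\begin{equation}\label{EP}
\E(t)+tD(t)\lesssim P(t)/t+\delta^{1/2}\qquad\text{for }t\ge t_* .
\end{equation}

Suppose that $V_0<\infty$. Let $\Theta$ be the moving average of $F(0)$ over windows of length $\min\{t^{1/2},\Lambda\}$. The total variation of $F(0)$ is at most $V_0$, so $\|F(0)-\Theta\|^2\lesssim V_0^2t^{1/2}$ and $\|\Theta_x\|^2\lesssim V_0^2t^{-1/2}$. (If $t^{1/2}\ge\Lambda$, then $\Theta$ is constant.) By \eqref{Zlow},
\[
\frac{\mathrm{d}}{\mathrm{d}s}\|F(s)-\Theta\|^2+\tfrac1C\|\mu\|^2\lesssim\mathcal R+\|\Theta_x\|^2 .
\]
With \eqref{short} and \eqref{rem}, integration gives $P(t)\lesssim V_0^2t^{1/2}$. As $\delta^{1/2}\le t^{-1/2}$, the first bound in \eqref{m2} follows.

Suppose that $H_0<\infty$. By \eqref{w2} with $L=\tau^{1/2}$ and \eqref{level2}, for $t_*\le\tau\le t$,
\[
\int_{\tau/2}^\tau\|J\|_\infty\lesssim\tau^{-1/4}P(\tau)^{1/2}+(\delta\tau)^{3/4}\lesssim\min\bigl\{\tau^{1/4},\tau^{-1/4}P(t)^{1/2}\bigr\}+(\delta\tau)^{3/4}.
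\]
Dyadic summation gives $\int_{t_*}^t\|J\|_\infty\lesssim P(t)^{1/4}$. We now take $\Theta=0$, integrate from $t_*$, and use the second bound in \eqref{rem}:
\[
\|F(t)\|^2+P(t)\lesssim H_0+M_0\alpha t+M_0^2P(t)^{1/4}.
\]
Since $M_0^{8/3}\lesssim H_0$, Young's inequality removes the last term. This proves \eqref{m3}. The second bound in \eqref{m2} follows from \eqref{EP} and $M_0\alpha\le\delta^{1/2}$.

\step{Step 7: Exponential decay and slow motion.}
Let $\Lambda<\infty$. Inserting $\tilde D\lesssim\Lambda^2Y+\alpha\delta$ into \eqref{Dode} gives
\[
\ddt\tilde D+\frac{\tilde D}{C\Lambda^2}\lesssim(D+\delta)\tilde D+\frac{\alpha\delta}{\Lambda^2}.
\]
As $\alpha\delta\sim\ell\delta^2$, Gronwall's inequality gives (ii) for $D$. Lemma \ref{l:gap} and \eqref{dir} give
\[
\E\lesssim\|\mu\|^2\lesssim\Lambda\mu(c_1)^2+\Lambda^2D\lesssim\Lambda^2\tilde D,
\]
which completes (ii). For $s\ge s_2:=C\ell\Lambda^2$ we thus have $\tilde D(s)\lesssim\ell\delta^2$. By \eqref{w2} with $L=\ell_*$ and \eqref{Dmon},
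\[
|c(t)-c(s)|\lesssim\int_s^t\beta\lesssim\delta(t-s)+\delta\ell(t-s)^{1/2}.
\]
Together with $\|u(t)-u(s)\|_{\dot H^{-1}}\le\int_s^tD^{1/2}$, this proves (iii).
\end{proof}

\begin{proof}[Proof of corollary \ref{c:exit}]
The theorem gives $T_M\ge\delta^{-1}\sim\ell e^{\kappa\ell}$. For $t\le T_M$ we have $\|F\|_\infty\le M$. By lemmas \ref{l:basic} and \ref{l:struct} there is $\gamma'\le\gamma$, depending on $M$, such that $D\le\gamma'$ implies that $u$ has exactly $N$ zeros, with $|c-\bar c|\le2M$.

At such a time some zero separates two cells of length at least $2\ell-4M$, because $N\ge4$. Applying \eqref{sign} on both sides of it and absorbing $\|\mu\|_\infty^2$, we get $\|\mu\|_\infty\lesssim e^{-2\kappa\ell}+(\Lambda D)^{1/2}$. Then \eqref{chain} gives $D\gtrsim\ell^{-1}e^{-2\kappa\ell}$. This bound is trivial when $D>\gamma'$, so it holds for all $t\le T_M$.

By (iii) and lemma \ref{l:gap}, $E\le Ne_*+Ce^{-\kappa\ell}$ at time $\delta^{-1}$. By the same lemma, $E\ge Ne_*-Ce^{-\kappa\ell}$ at every time $t\le T_M$ with $D\le\gamma'$. Since $\dot E=-D$, all such times satisfy $t\lesssim\ell e^{\kappa\ell}$. Every time interval of length $C_E/\gamma'$ contains a time with $D\le\gamma'$, so $T_M\lesssim\ell e^{\kappa\ell}$.
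\end{proof}

\section{Auxiliary proofs}\label{S:aux}
\subsection{Preliminary lemmas}
\begin{proof}[Proof of lemma \ref{l:basic}]
The energy bounds $\|u_x\|$ and the measure of $\{|u|\ge2\}$, hence $\|u\|_\infty$. Then $f^2\lesssim G(u)$ and $|G'(u)|\lesssim|f|$. A function $g$ with $|g_x|\lesssim1$ and $\inf|g|=0$ satisfies $\|g\|_\infty^3\lesssim\|g\|^2$. We apply this to $F(0)$ and to $F(t)-F(0)=\int_0^tJ$ and obtain $M_0^3\lesssim H_0$ and \eqref{short}. Next,
\[
\|\mu\|^2=\int\mu G'(u)+Ju_x\lesssim\|\mu\|+D^{1/2},
\]
and the second bound in \eqref{musup} follows by integrating $(\mu^2)_x$.

The intervals in \eqref{gap} have length at most $2w$. If a jump had no zero within distance $2w$, there would be a longer one on one side of it. If the cells are longer than $4w$, the same argument shows that each simple zero has a jump within distance $2w$, and no two zeros share a jump.
\end{proof}

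\begin{proof}[Proof of lemma \ref{l:struct}]
Consider a sequence with $E\le C_E$ and $D,\Lambda^{-1}\to0$. By \eqref{musup}, $\mu\to0$ uniformly. Any sequence of translates is therefore bounded in $C^2$, and a subsequence converges in $C^1_{\rm loc}(\R)$ to a bounded solution of $w''=G'(w)$ with finite energy. Such a solution satisfies $\frac12w'^2=G(w)$, so it is $\pm1$ or a translate of $\pm v_\infty$. Centering at zeros shows that they are simple and far apart, and that each carries energy $e_*-o(1)$. Centering at arbitrary points gives the uniform approximation.

Fix $s_0\in(0,1)$ such that $G''\ge k^2$ within distance $s_0$ of $\pm1$. For small $\gamma$ there is $d_0\lesssim1$ such that $|u|\le1+s_0$ everywhere and $|f|\le s_0$ on $\{d>d_0\}$. We use the maximum principle in the following form. If $z\ge0$ is bounded, $g\ge0$, and $-z_{xx}+k^2z\le g$ on an open set $U\subset\R$, then
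\begin{equation}\label{mp}
z\lesssim\|z\|_\infty e^{-k\dist(\cdot,\R\setminus U)}+Kg .
\end{equation}
With $z=|f|$, $g=|\mu|$, and $U=\{d>d_0\}$, we get $|f|\lesssim e^{-kd}+K|\mu|$. On each cell we then have
\[
|-f_{xx}+\kappa^2f|\le|\mu|+Cf^2\lesssim|\mu|+e^{-3\kappa d/2}+K|\mu|,
\]
and $|f|=1$ at the endpoints. The Dirichlet Green's function is at most $e^{-\kappa|x-y|}/(2\kappa)$, which gives \eqref{tail} for $f$. The bound on $u_x$ follows by interpolation on unit intervals, since $|u_{xx}|\lesssim|f|+|\mu|$.

For \eqref{bulk}, fix $x$ and assume by symmetry that $\chi(x)=-1$. Let $s$ be the solution of $G'(s)=\mu(x)$ near $-1$, so that $(1+s)\mu(x)\gtrsim\mu(x)^2$. Put $g:=|\mu-\mu(x)|$. Fubini's theorem gives $Kg(x)\le k^{-1}K|J|(x)$. We apply \eqref{mp} with this $g$ to $(s-u)_+$ on $\R$ and to $(u-s)_+$ on $\{u<0,\ d>d_0\}$, and find
\[
-CK|J|(x)\le u(x)-s\le CK|J|(x)+Ce^{-k\rho(x)} .
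\]
Now write $(1+u)\mu=(1+s)\mu+(u-s)\mu$ at $x$. Use the left inequality if $\mu(x)\ge0$ and the right one otherwise, and apply Young's inequality.
\end{proof}

\subsection{Scaling of the energy gap}
We use two known facts about the positive minimizer $v_L$ of the energy on $(0,L)$ with zero boundary values, for large $L$. First, it solves $v''=G'(v)$, and $v_L-v_\infty(\min\{x,L-x\})\to0$ uniformly as $L\to\infty$; see \cite{CP,OR}. Second, by \cite[proposition 3.1]{OR},
\[
\|h\|_{H^1}^2\lesssim\int_0^Lh_x^2+G''(v_L)h^2\qquad\text{for }h\in H_0^1(0,L),
\]
uniformly in $L$. Letting $L\to\infty$ gives the same inequality on the half-line. By lemma \ref{l:struct}, $\|u-v\|_\infty$ is thus small for quiet $u$, and
\begin{equation}\label{coer}
\|h\|_{H^1}^2\lesssim\int h_x^2+qh^2\qquad\text{if $h(c_i)=0$ for all $i$ and $\|q-G''(v)\|_\infty$ is small.}
\end{equation}

\begin{proof}[Proof of lemma \ref{l:gap}]
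Let $w:=u-v$. By Taylor's formula, $2\E=\int w_x^2+q_1w^2$ and $-w_{xx}+q_2w=\mu$ on each cell, with $q_1,q_2$ as in \eqref{coer}. Hence $\E\sim\|w\|_{H^1}^2$. For a weight of large scale, testing with $\omega^2w$ gives
\[
\int(\omega w)_x^2+\bigl(q_2-\omega_x^2/\omega^2\bigr)(\omega w)^2=\int\omega^2\mu w,
\]
so $\|\omega w\|_{H^1}\lesssim\|\omega\mu\|$. The choice $\omega\equiv1$ gives $\E\lesssim\|\mu\|^2$, and centered weights of a fixed scale give the $L^\infty$ bound.

Comparison with $v_\infty(\min\{x,L-x\})$ shows that $E(v_L)\le e_*$. Conversely,
\[
E(v_L)\ge2\int_0^{v_L(L/2)}\sqrt{2G}\ge e_*-C\bigl(1-v_L(L/2)\bigr)^2,
\]
and the proof of \eqref{tail} with $\mu=0$ gives $|1-v_L(L/2)|\lesssim e^{-\kappa L/2}$. An unbounded cell contributes exactly $e_*/2$.
\end{proof}

\subsection{Estimates at the layers}
\begin{proof}[Proof of lemma \ref{l:layer}]
Let $\Pi:=\frac12u_x^2-G(u)+\mu f$. Then
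\begin{equation}\label{Pi}
\Pi_x=Jf\ \text{ in each cell},\qquad \Pi^-(c_i)-\Pi^+(c_i)=2\mu(c_i),
\end{equation}
where $\Pi^\pm(c_i)$ is the limit from the side on which $\sigma=\pm1$.

\step{Step 1.}
Write $b:=K|J|(c_i)\lesssim D^{1/2}$ and $r:=r_i$. Then $r$ is large, and
\[
\int_{c_i-r}^{c_i+r}|J|\le e^{kr}b\le e^{-\kappa r}.
\]
For $|x-c_i|\le r$ we also have $K|\mu-\mu(c_i)|(x)\le e^{kr}K|\mu-\mu(c_i)|(c_i)\lesssim e^{kr}b$. With $m:=|\mu(c_i)|+e^{-\kappa r}$, it follows from \eqref{tail} that on this interval
\[
|\mu|+K|\mu|\lesssim m,\qquad|f|+|u_x|+|u_{xx}|\lesssim e^{-\kappa|x-c_i|}+m .
\]
By \eqref{Pi},
\[
2|\mu(c_i)|\le|\Pi(c_i-r)|+|\Pi(c_i+r)|+\int_{c_i-r}^{c_i+r}|Jf|\lesssim m^2+b\lesssim\mu(c_i)^2+e^{-2\kappa r}.
\]
Since $\mu$ is small, we conclude that $|\mu(c_i)|\lesssim e^{-2\kappa r}$. This is \eqref{dir}. It implies $m\lesssim e^{-\kappa r}$ and hence \eqref{core}.

\step{Step 2.}
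We claim that on each cell $I$,
\begin{equation}\label{Pibd}
\tfrac1Ce^{-\kappa|I|}-C\eta\le-\Pi\le Ce^{-\kappa|I|}+C\eta .
\end{equation}
Since $n\lesssim1$, the jump relation in \eqref{Pi} then gives \eqref{sign} and \eqref{chain}.

The oscillation of $\Pi$ on $I$ is at most $\|J\|\|f\|\lesssim\eta$, so it is enough to check each bound at one point. At the midpoint (or at infinity), \eqref{tail} gives $|\Pi|\lesssim e^{-\kappa|I|}+\eta$. It remains to prove the left inequality when $e^{-\kappa|I|}>\eta$. In that case $\int_I|f|\lesssim1+|I|\eta^{1/2}\lesssim1$. The function $y:=\kappa|f|+|u_x|$ satisfies
\[
|y_x|\le(\kappa+C|f|)y+|\mu|\quad\text{in }I,\qquad y\ge\kappa\quad\text{at the endpoints}.
\]
Let $x_*$ maximize $|u|$ on $I$. Gronwall's inequality between $x_*$ and the nearer endpoint gives $1\lesssim e^{\kappa|I|/2}(|f(x_*)|+\eta^{1/2})$. Since $u_x(x_*)=0$, we have $-\Pi(x_*)\ge f(x_*)^2/C-C\eta$, and \eqref{Pibd} follows.
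\end{proof}

\subsection{Dissipation estimate}
\begin{proof}[Proof of lemma \ref{l:weight}]
Put $j:=\omega J$, $\mathcal L:=-\partial_x^2+G''(u)$, and $Q(g):=\int g_x^2+G''(u)g^2$. Note that $\mathcal Lu_x=J$ and $J_t=(\mathcal LJ_x)_x$.

\step{Step 1: Decomposition.}
Fix a smooth nonincreasing function $\zeta$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. Let $\zeta_i:=\zeta(|x-c_i|-r_i)$ and $\phi_i:=\zeta_iu_x$. These functions live on disjoint intervals. By \eqref{core}, $|\phi_i|\lesssim e^{-\kappa|x-c_i|}$ and $|\int\phi_i|=|\int\zeta_{ix}u|\ge1$. Define
\[
a_i:=\frac{j_x(c_i)}{u_x(c_i)},\qquad h:=j_x-\sum_ia_i\phi_i,\qquad Y:=\|h\|^2,
\]
so that $h(c_i)=0$. Let $\psi_i$ vanish for $|x-c_i|\ge r_i$ and satisfy $\psi_{ix}=\phi_i$ for $x\ne c_i$. Then $|\psi_i|\lesssim e^{-\kappa|x-c_i|}$. Set
\[
j_0:=j-\sum_ia_i\psi_i,\qquad\beta:=\|j_0\|_\infty .
\]
In each cell $j_{0x}=h$, and $j_0$ jumps by $a_i\int\phi_i$ at $c_i$. Therefore
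\begin{equation}\label{ab}
|a_i|+\|j\|_\infty\lesssim\beta,\qquad\|j_x\|^2\lesssim Y+\beta^2 .
\end{equation}
For $\omega\equiv1$ we have $j_x=u_t$, hence $\dot c_i=-a_i$ and $|\dot c_i|\lesssim\beta$. Since $\omega(x)\le e^{2|x-y|/R}\omega(y)$ and $R$ is large, $\omega(c_i)K|J|(c_i)\lesssim\beta$. Thus \eqref{dir} implies
\begin{equation}\label{wdir}
\omega(c_i)\bigl(|\mu(c_i)|+K|\mu|(c_i)\bigr)\lesssim\alpha+\beta .
\end{equation}

\step{Step 2: Proof of \eqref{w1}.}
Let $p:=\omega_x/\omega$, so that $|p|+|p_x|\lesssim1/R$. We compute
\begin{align*}
-\tfrac12\dot X&=\int(\omega^2J)_{xx}J_{xx}+G''(u)(\omega^2J)_xJ_x\\
&=\int(j_{xx}+p^2j)^2-(2pj_x+p_xj)^2+G''(u)(j_x^2-p^2j^2)\\
&\ge Q(j_x)-CR^{-2}\bigl(X+\|j_x\|^2\bigr),
\end{align*}
where we integrated $2p^2jj_{xx}$ by parts. Next,
\[
\mathcal L\phi_i=\zeta_iJ-2\zeta_{ix}u_{xx}-\zeta_{ixx}u_x,\qquad Q(\phi_i)=\int\zeta_i^2u_xJ+\zeta_{ix}^2u_x^2 .
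\]
By \eqref{core} and $e^{-2\kappa r_i}\lesssim\nu$, we get $\|\mathcal L\phi_i\|^2+|Q(\phi_i)|\lesssim\nu$. Hence \eqref{coer} and Young's inequality give
\[
Q(j_x)=Q(h)+2\sum_ia_i\int h\,\mathcal L\phi_i+\sum_ia_i^2Q(\phi_i)\ge\tfrac1CY-C\nu\beta^2 .
\]
With \eqref{ab}, this proves \eqref{w1} for large $L_0$.

\step{Step 3: Pointwise bounds.}
If $I'$ is a bounded interval within a cell, comparing $j_0$ with its mean gives
\begin{equation}\label{mean}
\sup_{I'}|j_0|\le\frac1{|I'|}\Bigl|\int_{I'}j\Bigr|+\frac{C\beta}{|I'|}+(|I'|Y)^{1/2}.
\end{equation}
For a whole cell $I=(c_i,c_{i+1})$ with $|I|\le2R$ we write
\[
\int_Ij=\omega(c_i)\bigl(\mu(c_{i+1})-\mu(c_i)\bigr)+\int_I\Bigl(1-\frac{\omega(c_i)}\omega\Bigr)j .
\]
Here $|1-\omega(c_i)/\omega|\lesssim|I|/R$. By \eqref{wdir} and \eqref{mean},
\begin{equation}\label{cell}
\sup_I|j_0|\lesssim\frac{\alpha+\beta}{|I|}+|I|^{1/2}\bigl(Y^{1/2}+X^{1/2}/R\bigr).
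\end{equation}
This gives \eqref{w4}, because $j=j_0$ where $d\ge\ell_*/2$.

For \eqref{w2}, use \eqref{cell} on cells shorter than $L$, and \eqref{mean} with $|I'|=L$ on the others. We obtain
\[
\beta\lesssim(X/L)^{1/2}+(LY)^{1/2}+\delta+\beta/L_0,
\]
and the last term is absorbed. For $\omega\equiv1$ on the torus, \eqref{cell} applies to all cells. It gives first $\beta\lesssim\delta+(\Lambda Y)^{1/2}$ and then
\[
D\lesssim\beta^2+\sum_I|I|\sup_Ij_0^2\lesssim\alpha\delta+\Lambda^2Y .
\]

\step{Step 4: Proof of \eqref{w3}.}
Integration by parts gives
\[
X=-\int\omega\mu h-\int\omega_x\mu j-\sum_ia_i\int\omega\mu\phi_i .
\]
For $2/R\le\kappa-k$ we have $|\int\omega\mu\phi_i|\lesssim\omega(c_i)K|\mu|(c_i)$. Thus \eqref{ab} and \eqref{wdir} yield
\[
X\lesssim(ZY)^{1/2}+(ZX)^{1/2}/R+\beta^2+\alpha^2 .
\]
We conclude with Young's inequality and \eqref{w2} for $L=L_0$, with $L_0$ large.
\end{proof}

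\section{Annihilation proofs}\label{S:entry}
\begin{proof}[Proof of proposition \ref{p:entry} in case (a)]
We may assume that $\gamma_1\le\gamma_\theta$ for $\theta=\epsilon/2$. There is $t_0\le C_E/\gamma_1$ with $D(t_0)\le\gamma_1$. By \eqref{short}, $\|F(t_0)\|_\infty\le\ell/10$ for large $C_1$. Lemmas \ref{l:basic} and \ref{l:struct} give $N\le n<N+2$. The numbers $n$ and $N$ have the same parity: on the torus both are even, and on the line $u$ and $\chi$ have the same limits at infinity, because $F$ is bounded. Hence $n=N$.
\end{proof}

In case (b), extra layers may be present, and we must prevent the cells between them from growing. We measure $F$ with a function that is only linear for large arguments. Its second derivative then vanishes where $|F|$ is large, and this limits the contribution of wide extra cells.

\begin{proof}[Proof of proposition \ref{p:entry} in case (b)]
Let $\Phi(s):=s^2/2$ for $|s|\le1$ and $\Phi(s):=|s|-1/2$ otherwise. The function $A(t):=\int\Phi(F)$ satisfies $A(0)\le C_H$ and
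\begin{equation}\label{Adot}
\dot A=\int\Phi'(F)J=-\int_{\{|F|<1\}}(u-\chi)\mu .
\end{equation}
Let $S$ be a large number, to be chosen. The implicit constants in this proof do not depend on $S$. Put
\[
\gamma_0:=\exp\bigl(-S^{1/2}(\log S)^{1/4}\bigr)\le\gamma_1,\qquad t_0:=\inf\{t\ge0:\ A(t)\ge S\text{ or }D(t)\le\gamma_0\},
\]
so that $t_0\le C_E/\gamma_0$. We take $\ell\ge1/\gamma_0$. The main task is to show that $A(t_0)<S$.

\step{Step 1: Preliminaries.}
Let $t\le t_0$. Since $A\le S$ and $|F_x|\lesssim1$,
\begin{equation}\label{FS}
\|F\|_\infty\lesssim S^{1/2},\qquad\|F\|^2\lesssim S^{3/2},\qquad|\{|F|\ge1\}|\le2S,\qquad\min_{I'}|F|\le1+\frac S{|I'|}
\end{equation}
for every compact interval $I'$. By lemma \ref{l:basic}, $u$ has at least $N$ zeros. If $D\le\gamma$, then $u$ is quiet and $N\le n\lesssim1$. So $\{\sigma\ne\chi\}$ consists of boundedly many intervals as in \eqref{gap}, and
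\begin{equation}\label{rho}
\int(1+\rho)^{1/2}e^{-k\rho}\lesssim S^{1/2},\qquad\int_{\{|F|<1\}}(1+\rho)^{1/2}e^{-k\rho}\lesssim1 .
\end{equation}
At such a time put $\hat D:=\max\{D,\gamma_0\}\ge1/\Lambda$ and $\lambda:=\kappa^{-1}\log(1/\hat D)\lesssim S^{1/2}(\log S)^{1/4}$. Call a cell \emph{long} if its length is at least $\lambda$. By \eqref{musup}, $\eta\lesssim\hat D^{1/2}$. Also $e^{-\kappa\ell_{\max}}\le e^{-\Lambda/C}\lesssim\hat D$. Hence \eqref{chain} gives $e^{-\kappa\ell_{\min}}\lesssim\hat D^{1/4}$, and for small $\gamma$,
\begin{equation}\label{lmin}
\ell_{\min}\ge\lambda/5 .
\end{equation}

In steps 2--4 we assume $t<t_0$ and $D\le\gamma$, so that $\hat D=D$. Lemmas \ref{l:gap} and \ref{l:layer} then give
\begin{gather}
\sigma|_I\,\mu(c_i)\le CD^{1/2}\qquad\text{at the endpoints of a long cell }I,\label{longsign}\\
\E_*:=\dist\bigl(E(u),e_*\mathbb Z\bigr)\lesssim\|\mu\|^2+\max_i|\mu(c_i)|+D^{1/2}.\label{quant}
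\end{gather}

\step{Step 2: A one-sided bound on $\mu$.}
Put $(\Gamma,L):=(1,S)$ if $\|\mu\|^2\le1/S$, and $(\Gamma,L):=(S^{1/3},S^{2/3})$ otherwise. We claim that
\begin{equation}\label{onesided}
(\chi\mu)_+\lesssim(\rho+|F|+\Gamma)^{1/2}D^{1/2}.
\end{equation}
Fix $x$. By symmetry we may assume that $\chi=-1$ on $(x-\ell/2,x]$. There $F_x=2\cdot1_{\{u>0\}}+f$. By \eqref{FS} there is $z\in[x-2L,x-L]$ with $|F(z)|\lesssim\Gamma$, and \eqref{tail} gives $\int_z^x|f|\lesssim1+L^{1/2}\|\mu\|\lesssim\Gamma$. Therefore
\[
m_+:=|\{u>0\}\cap(x-L,x)|\lesssim|F(x)|+\Gamma\lesssim S^{1/2}.
\]
The cells that are not long have total length at most $C\lambda$. For large $S$ we have $m_++C\lambda<L$, so some long negative cell meets $(x-L,x)$. Let $I$ be the rightmost one.

If $x$ is in the closure of $I$, an endpoint of $I$ lies at distance $\rho(x)$ from $x$. Otherwise let $c_i<x$ be the right endpoint of $I$. Each negative cell that meets $(c_i,x)$ is shorter than $\lambda$, and it is preceded by a positive cell contained in $(c_i,x)$. By \eqref{lmin}, $x-c_i\le6m_+$. In both cases \eqref{onesided} follows from \eqref{longsign} and $|\mu(x)-\mu(y)|\le(|x-y|D)^{1/2}$.

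We now integrate \eqref{bulk} and use \eqref{FS}, \eqref{rho}, and \eqref{onesided}. Over $\Omega$ we use $\int(u-\chi)\mu=-\int FJ$, and over $\{|F|<1\}$ we use \eqref{Adot}. The results are
\begin{equation}\label{nash}
\|\mu\|^2\lesssim S^{3/4}D^{1/2},\qquad\dot A\le-\frac1C\int_{\{|F|<1\}}\mu^2+C(\Gamma D)^{1/2}.
\end{equation}

\step{Step 3: The range $S^{-4}\le D\le\gamma$.}
By \eqref{musup}, \eqref{nash}, and $1/\Lambda\le D$,
\[
\|\mu\|_\infty\lesssim D^{1/2}+S^{3/16}D^{3/8}\lesssim S^{11/16}D^{1/2}.
\]
So \eqref{quant} gives $\E_*+S^{-4}\lesssim S^{3/4}D^{1/2}$. Since $\Gamma\le S^{1/3}$,
\begin{equation}\label{range2}
\dot A\lesssim S^{1/6}D^{1/2}\lesssim S^{11/12}\frac D{\E_*+S^{-4}} .
\end{equation}

\step{Step 4: The range $\gamma_0<D<S^{-4}$.}
Here \eqref{nash} gives $\|\mu\|^2\le1/S$ for large $S$, so $\Gamma=1$. Moreover $\lambda\gtrsim\log S$.

Let $W:=S(\log S)^{-3/4}\ge\lambda$. We show that each zero $c_i$ is within distance $2W$ of a jump. If not, $\chi$ is constant on $[c_i-2W,c_i+2W]$. By \eqref{FS} there are points $z_\pm$ with $W\le\pm(z_\pm-c_i)\le2W$ and $|F(z_\pm)|\lesssim S/W$. Between them $F_x=(\sigma-\chi)+f$, where $\sigma-\chi$ has one sign and $\int_{z_-}^{z_+}|f|\lesssim1$. By \eqref{lmin}, $\sigma\ne\chi$ on a length of at least $\lambda/5$ next to $c_i$. Hence $\lambda\lesssim S/W=(\log S)^{3/4}$, which is false for large $S$.

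The zeros thus form one cluster of diameter at most $4W$ around each jump. The cells outside the clusters have length at least $\ell-4W$, so they are long, and by \eqref{gap} and \eqref{FS} they carry the sign of $\chi$. The first and the last zero of a cluster are therefore endpoints of long cells of opposite sign. Since $\mu$ oscillates by at most $(4WD)^{1/2}$ on a cluster, \eqref{longsign} gives
\begin{equation}\label{cluster}
\max_i|\mu(c_i)|\lesssim(WD)^{1/2}.
\end{equation}
Next, by \eqref{FS} and \eqref{musup},
\[
\int_{\{|F|\ge1\}}\mu^2\le2S\|\mu\|_\infty^2\le\tfrac12\|\mu\|^2+CS^2D\le\tfrac12\|\mu\|^2+CD^{1/2}.
\]
So \eqref{nash} improves to $\dot A\le-\|\mu\|^2/C+CD^{1/2}$. If $\dot A>0$, it follows that $\|\mu\|^2\lesssim D^{1/2}$, and then \eqref{quant} and \eqref{cluster} give $\E_*+\gamma_0\lesssim(WD)^{1/2}$. Whatever the sign of $\dot A$, we conclude that
\begin{equation}\label{range3}
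\dot A\lesssim W^{1/2}\frac D{\E_*+\gamma_0}.
\end{equation}

\step{Step 5: Conclusion.}
When $D>\gamma$, \eqref{Adot} gives $\dot A\le(2AD)^{1/2}\lesssim S^{1/2}D$. Since $\dot E=-D$, for $0<s\le1/2$ we have
\[
\int_0^{t_0}\frac{D}{\E_*+s}\,\mathrm{d}t\le\int_0^{C_E}\frac{\mathrm{d}y}{\dist(y,e_*\mathbb Z)+s}\lesssim\log\frac1s .
\]
Integrating \eqref{range2} and \eqref{range3}, and noting that $W^{1/2}\log(1/\gamma_0)=S(\log S)^{-1/8}$, we find
\[
A(t_0)\le C_H+C\bigl(S^{1/2}+S^{11/12}\log S+S(\log S)^{-1/8}\bigr)<S
\]
for large $S$. Hence $D(t_0)\le\gamma_0\le\gamma_1$. At this time \eqref{lmin} gives $\ell_{\min}\gtrsim S^{1/2}(\log S)^{1/4}$, while $\|F\|_\infty\lesssim S^{1/2}$. For large $S$, lemma \ref{l:basic} shows that $u(t_0)$ has exactly $N$ zeros.
\end{proof}

\end{document}
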